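\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gd}{\mathfrak{g}^*}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\lsc}{\mathfrak{l}_{\mathrm{sc}}}
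\newcommand{\lds}{\mathfrak{l}_{\mathrm{ds}}}
\newcommand{\Lcl}{\mathscr{L}}
\newcommand{\Estr}{\mathcal{E}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\Avg}{\mathsf{P}}
\newcommand{\Pl}{\mathbb{P}}
\newcommand{\Gtemp}{\widehat{G}_{\mathrm{temp}}}
\newcommand{\elld}{\delta_{\mathrm{ell}}(\Lambda)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Densities via a trace identity]
{Supercuspidal and discrete series densities via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field.
Lapid and Shusterman showed that, along a principal congruence tower, the
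Levi classes of the supercuspidal and discrete series supports of a
Plancherel-random representation are asymptotically distributed like the
Levi class of a random linear form on the Lie algebra. We give a shorter
proof of this theorem, in every characteristic and with the same error
exponents. The main step is an exact formula for the traces of averaging
operators along a unipotent radical. It follows from one commutator
computation and forces a unitary exponent in the Jacquet module. The
positivity of the supercuspidal limit is proved without case analysis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G=\bG(F)$, where $F$ is any non-archimedean local field and $\bG$ is a
connected reductive $F$-group. Denote the ring of integers of $F$ by $\OO$
and its maximal ideal by $\pp$, and put $q=\abs{\OO/\pp}$. Weighting the
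Plancherel measure $\mu_G$ by the fixed vectors of a compact open subgroup
$K$ gives the probability measure
\[
d\Pl_K(\pi)=\vol(K)\dim\pi^K\,d\mu_G(\pi)
\]
on the tempered dual $\Gtemp$. Lapid and Shusterman \cite{LS26} determined
how $\Pl_K$ is divided among the classes of Levi subgroups when $K$ runs down
a principal congruence tower. For $\GL_d$ this settled a prediction of Howe
\cite[\S4]{How77}. The purpose of this paper is to give a simpler proof of
their theorem.

\subsection{The main result}

Fix a lattice $\Lat$ in $\g=\Lie(\bG)(F)$, and let $\nu$ be the probability
Haar measure on the dual lattice $\Lambda\subset\gd$. Fix also an analytic
chart $\kappa$ of $G$ near $1$, with values in $\g$, such that $\kappa(1)=0$
and $d\kappa_1=\mathrm{id}$. The tower consists of the sets
$K_n=\kappa^{-1}(\pp^n\Lat)$, which are subgroups for large $n$.

For a parabolic subgroup $P=M_PU_P$ put $\uu_P=\Lie U_P$. The conjugacy
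classes $[M]$ of Levi subgroups form a finite set $\Lcl$, with a partial
order $\preceq$ induced by inclusion. A tempered representation $\pi$ has
two invariants in $\Lcl$: the class $\lsc(\pi)$ of its supercuspidal support
and the class $\lds(\pi)$ of its discrete series support. Let $\Estr_{[M]}$
consist of those $\lambda\in\gd$ for which $[M]$ is the least element of
\begin{equation}\label{eq:classes}
\{[M_P]:\lambda|_{\uu_P}=0\},
\end{equation}
where $P=G$ is allowed. (A least element always exists
\cite[Lemma~2.2]{LS26}, but we shall not need this.) The members of
$\Estr_{[G]}$ are the \emph{elliptic} forms, and
$\elld=\nu(\Lambda\cap\Estr_{[G]})$ is the \emph{elliptic density}.

\begin{introtheorem}[Lapid--Shusterman]\label{thm:A}
Let $[M]\in\Lcl$. As $n\to\infty$,
\[
\Pl_{K_n}\{\lsc=\lds=[M]\}=\nu(\Lambda\cap\Estr_{[M]})+O(q^{-n/4}),
\qquad
\Pl_{K_n}\{\lsc\ne\lds\}=O(q^{-n/4}).
\]
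Thus the supercuspidal representations and the discrete series each have
mass $\elld+O(q^{-n/4})$. Moreover, $\elld>0$.
\end{introtheorem}

We prove the sharper form \cite[Theorem~3.1]{LS26}, which is restated below
as Theorem~\ref{thm:main}. The further results of \cite{LS26}, on explicit
constants for unramified groups and on the groups with $\elld=1$, are not
treated here.

\subsection{Idea of the proof}\label{sec:idea}

A form $\lambda\in\Lambda$ gives a character $\chi_\lambda$ of a congruence
subgroup of level about $n/2$. If we draw $\lambda$ from $\nu$, and then draw
$\pi$ from the Plancherel measure weighted by the multiplicity of
$\chi_\lambda$, then $\pi$ has law $\Pl_{K_n}$. It therefore suffices to read
off the supports of $\pi$ from $\lambda$, for most $\lambda$. It is easy to
see that if $\pi$ has a nonzero Jacquet module along $P$, then $\lambda$ is
close to a form which kills a conjugate of $\uu_P$. The difficulty is the
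converse. Given a form $\zeta$ which kills $\uu_P$ and is not too degenerate,
one has to find a \emph{unitary} exponent along $P$ in every tempered
representation containing $\chi_\zeta$.

Let $t$ be a central element of $M_P$ which contracts $U_P$. For a suitable
compact open subgroup $N_0$ of $U_P$ put $N_j=t^{-j}N_0t^j$. Let $E$ be the
projection onto the $\chi_\zeta$-isotypic vectors of a suitable congruence
subgroup, whose level will be about $3n/4$. We show that
\begin{equation}\label{eq:idea}
\int_{N_j}\tr\bigl(\pi(u)E\bigr)\,du\quad\text{is independent of $j\ge0$.}
\end{equation}
After conjugation by $t^j$, the integrand on $N_{j+1}\setminus N_j$ is
replaced by $\tr(\pi(x)T_j)$ with $x\in N_1\setminus N_0$, for an operator
$T_j$ which commutes with a fixed open subgroup of the opposite parabolic.
Conjugating $x$ by a well-chosen element $y$ of that subgroup multiplies the
trace by a number different from $1$, so the trace vanishes. For $j=0$ the
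integral in \eqref{eq:idea} is positive. This prevents the powers of the
normalized Hecke operator of $t$ from tending to zero, and yields the
exponent.

Traces help because $y$ only has to commute with $T_j$. It may therefore lie
far outside the group on which $\chi_\zeta$ is a character. An argument with
a single vector needs that vector to be an eigenvector of $y$.

\subsection{Relation to earlier work}\label{sec:related}

As far as we know, \cite{LS26} contains the only earlier proof. We keep its
overall plan, but we assume none of its results. The decomposition into cells
goes back to Howe \cite{How77}. Lemma~\ref{lem:vanishing} is
\cite[Proposition~2.10]{LS26}, a relative of the cuspidality criterion of Moy
and Prasad \cite{MP96}. Proposition~\ref{prop:exceptional} follows the Sard,
Newton and sublevel estimates of \cite[\S4 and Appendix~A]{LS26}. We apply
them directly to the coadjoint action, which makes atlases and Jacobians
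unnecessary.

The new ingredient is the identity \eqref{eq:idea}. In
\cite[\S5 and Appendix~B]{LS26} the unitary exponent is obtained by passing
to a product chart, enlarging the congruence subgroup, extending the
character, normalizing the extension by solving a nonlinear equation, and
building a chain of groups and characters which is shown to be stationary.
None of these steps is needed here. We retain from that argument the use of
a graded lattice, the translates of $\zeta$ by powers of $t$, and the
normalized Hecke operator, whose relation to Jacquet modules is classical
\cite[\S4]{Cas95}. Commutator pairings between opposite unipotent subgroups
are familiar from the work of Rodier \cite{Rod75}, Howe \cite{How77} and
M\oe glin--Waldspurger \cite{MW87}, and they also underlie the averaging in
\cite{LS26}. Our use of them is modeled on the standard proof that the
character of a Heisenberg representation vanishes off the center.

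As in \cite[\S7]{LS26}, positivity comes from forms fixed by an elliptic
torus. There, both positivity and the refined exponents require splitting off
the odd orthogonal factors in characteristic two and computing in their Lie
algebras. We replace this by Lemma~\ref{lem:det}. The density argument in its
proof is the one used by Chi \cite[\S2.4]{Chi26} for the coadjoint
Grothendieck--Springer map; see also \cite{KW76,ST26}.

\section{Preliminaries}\label{sec:prelim}

Besides the basic theory of reductive groups \cite{Bor91} and of analytic
groups \cite{Ser06}, we rely on the facts about representations listed in
\S\ref{sec:reps} and on the existence of elliptic maximal tori, recalled in
\S\ref{sec:positivity}.

\subsection{Notation}\label{sec:notation}

Let $\varpi$ be a uniformizer and $D=\dim\bG$. Choose a character $\psi$ of
$F$ such that $\OO$ is the largest fractional ideal in its kernel. The
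coadjoint action is written $g\lambda=\lambda\circ\Ad(g^{-1})$. Constants,
explicit or implied, depend only on $F$, $\bG$, $\kappa$ and $\Lat$.

Unless we say otherwise, a parabolic subgroup is defined over $F$ and is
identified with its group of points $P$. Put $d_P=\dim\uu_P=\dim G/P$ and
\[
\gd_P=G\cdot\uu_P^\perp,\qquad \Lat_P=\Lat\cap\uu_P,\qquad
\Lambda_P=\Lambda\cap\uu_P^\perp.
\]
The set $\gd_P$ is closed because $G/P$ is compact. Hence the sets
$\Estr_{[M]}$ are Borel. They are also disjoint and stable under $F^\times$.
Restriction to $\uu_P$ maps $\Lambda$ onto the dual lattice $\Lat_P^\vee$,
with kernel $\Lambda_P$.

For $\zeta\in\uu_P^\perp$ consider
\[
Q_\zeta:\g\longrightarrow\uu_P^*,\qquad (Q_\zeta Y)(X)=\zeta([X,Y]).
\]
This map kills $\Lie P$. Let $\Delta_P(\zeta)$ be the determinant of the
induced map $\g/\Lie P\to\uu_P^*$, computed in bases of the image of $\Lat$
and of $\Lat_P^\vee$. The polynomial $\Delta_P$ is zero or homogeneous of
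degree $d_P$, and a change of lattice multiplies it by a nonzero constant.
An element of $P$ has the same determinant on $\g/\Lie P$ and on $\uu_P^*$,
so
\begin{equation}\label{eq:invariance}
\Delta_P(p\zeta)=\Delta_P(\zeta)\qquad(p\in P).
\end{equation}

\subsection{Representations}\label{sec:reps}

Representations are smooth and complex. Irreducible ones are admissible, and
those in $\Gtemp$ carry an invariant inner product. Let $(\pi,V)$ be a
representation, $J$ a compact subgroup and $\chi$ a smooth character of $J$.
Averaging $\chi^{-1}\pi$ over $J$ gives a projection $\Avg_J^\chi$ onto the
$\chi$-eigenspace $\pi^{J,\chi}$. We omit $\chi$ when it is trivial. If
$J=J'J''$ for closed subgroups $J'$ and $J''$, then
$\Avg_J^\chi=\Avg_{J'}^\chi\Avg_{J''}^\chi$.

For $P=MU$ let $\delta_P=\abs{\det\Ad|_{\uu_P}}$, and let
$r_P(\pi)=\delta_P^{-1/2}\otimes V_U$ be the normalized Jacquet module. For
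irreducible $\pi$, the \emph{exponents} along $P$ are the generalized
eigencharacters on $r_P(\pi)$ of the maximal split central torus $A_M$ of
$M$. For $\pi\in\Gtemp$, the unitary exponents cut out a direct summand
$r_P^{\mathrm w}(\pi)$ of $r_P(\pi)$, the \emph{weak Jacquet module}. Whether
either module vanishes depends only on the conjugacy class of $P$. We use
the following classical facts; see \cite{Ren10} and \cite{Wal03}.

\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R:support}
Every $\pi\in\Gtemp$ embeds in a representation parabolically induced from an
irreducible supercuspidal representation, and in one induced from a discrete
series representation. The classes $\lsc(\pi)$ and $\lds(\pi)$ of the two
Levi subgroups are determined by $\pi$ (for the second, see
\cite[Proposition~III.4.1]{Wal03}). Induction in stages gives
$\lsc(\pi)\preceq\lds(\pi)$, and Frobenius reciprocity gives a $P$ with
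$[M_P]=\lsc(\pi)$ and $r_P(\pi)\ne0$.
\item\label{R:casselman}
If $\xi$ is an exponent of $\pi\in\Gtemp$ along $P$, then
$\abs\xi=\prod_\alpha\abs\alpha^{c_\alpha}$ with all $c_\alpha\ge0$, where
$\alpha$ runs over the simple roots of $A_M$ in $\uu_P$ (Casselman's
criterion, \cite[\S III.2]{Wal03}).
\item\label{R:weak}
For $\pi\in\Gtemp$ the representation $r_P^{\mathrm w}(\pi)$ of $M$ is
tempered \cite[\S III.3]{Wal03}. If it is nonzero, then $\pi$ embeds in the
representation induced from one of its irreducible quotients, and hence
$\lds(\pi)\preceq[M]$ by \ref{R:support}.
\item\label{R:plancherel}
For a character $\chi$ of a compact open subgroup $J$, the Plancherel formula
\cite[Th\'eor\`eme~VIII.1.1]{Wal03} gives
$\vol(J)\int_{\Gtemp}\dim\pi^{J,\chi}\,d\mu_G(\pi)=1$.
\end{enumerate}

\subsection{Standard lattices}\label{sec:standard}

Consider an analytic map, sending $0$ to $0$, between neighborhoods of $0$ in
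two vector spaces with lattices. When both lattices are multiplied by
$\varpi^c$, its Taylor coefficients of degree $i$ are multiplied by
$\varpi^{c(i-1)}$. For large $c$, all the coefficients of degree at least two
are therefore integral. We refer to this operation as \emph{rescaling}.

Call $\Lat$ \emph{standard} if $\kappa$ maps $K_1$ onto $\pp\Lat$ and $K_1$
is a group whose multiplication and inversion are given, in the chart
$\kappa$, by integral power series. Rescaling makes any lattice standard. It
shifts the index of the tower and does not change the numbers
$\nu(\Lambda\cap\Estr_{[M]})$. \emph{From now on $\Lat$ is standard.}

Then $[\Lat,\Lat]\subset\Lat$, and for $a,b\ge1$, $x\in K_a$, $y\in K_b$ and
$X\in\Lat$ we have
\begin{alignat}{2}
\kappa(xy)&\equiv\kappa(x)+\kappa(y)&&\pmod{\pp^{a+b}\Lat},\label{eq:law}\\
\kappa(x^{-1}y^{-1}xy)&\equiv[\kappa(x),\kappa(y)]
 &&\pmod{\pp^{a+b+\min(a,b)}\Lat},\label{eq:comm}\\
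\kappa(xyx^{-1})&\equiv\Ad(x)\kappa(y)&&\pmod{\pp^{2b}\Lat},\label{eq:conj}\\
\Ad(x^{-1})X&\equiv X+[X,\kappa(x)]&&\pmod{\pp^{2a}\Lat}.\label{eq:Ad}
\end{alignat}
These congruences express the terms of low degree of the integral series in
question \cite[Part~II, Chapter~IV, \S7]{Ser06}. For \eqref{eq:law} and
\eqref{eq:comm}, note that every omitted monomial involves both $\kappa(x)$
and $\kappa(y)$. In particular $[K_a,K_b]\subset K_{a+b}$, the group $K_1$
preserves $\Lat$ and $\Lambda$, and $\kappa$ induces an isomorphism
$K_a/K_b\simeq\pp^a\Lat/\pp^b\Lat$ when $a\le b\le2a$. Also $\Delta_P$ has
integral coefficients on $\Lambda_P$, and Cramer's rule gives
\begin{equation}\label{eq:cramer}
\Delta_P(\zeta)\Lat_P^\vee\subset Q_\zeta\Lat\subset\Lat_P^\vee
\qquad(\zeta\in\Lambda_P).
\end{equation}

Let $H$ be a parabolic subgroup or its unipotent radical, with Lie algebra
$\hh$. Choose a complement $\hh'$ of $\hh$ such that
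$\Lat=(\Lat\cap\hh)\oplus(\Lat\cap\hh')$. Near $0$, the image of $H$ under
$\kappa$ is the graph of an analytic map $\hh\to\hh'$ with no terms of degree
less than two. Hence there is a $c=c(H)\ge0$ such that
\begin{equation}\label{eq:subgroup}
\kappa(K_a\cap H)+\pp^{2a-c}\Lat=\pp^a(\Lat\cap\hh)+\pp^{2a-c}\Lat
\qquad(a>c).
\end{equation}
For a given $H$ we can achieve $c=0$ by rescaling.

Since each $G/P$ is compact, the parabolic subgroups fall into finitely many
$K_1$-conjugacy classes. The $K_1$-class of $P$ splits into
$[K_1:K_h]/[K_1\cap P:K_h\cap P]$ classes under $K_h$, and
$[K_a\cap P:K_{a+1}\cap P]=q^{D-d_P}$ for $a>c$ by \eqref{eq:subgroup}.
Therefore
\begin{equation}\label{eq:orbits}
\abs{K_h\backslash G/P}\ll q^{hd_P}\qquad(h\ge1).
\end{equation}

\subsection{Cells}\label{sec:cells}

Given $n$, put
\begin{equation}\label{eq:chi}
\chi_\lambda(g)=\psi\bigl(\varpi^{-n}\lambda(\kappa(g))\bigr)
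\qquad(\lambda\in\Lambda).
\end{equation}
By \eqref{eq:law}, this is a character of $K_a$ whenever $2a\ge n$. Let
$1\le r\le n/2$. The characters of $K_{n-r}/K_n$ are the $\chi_\lambda$, with
$\lambda$ running over $\Lambda/\pp^r\Lambda$. We say that $\pi$
\emph{contains the cell} $\lambda+\pp^r\Lambda$ if
$\pi^{K_{n-r},\chi_\lambda}\ne0$. By \eqref{eq:conj}, the set of cells
contained in $\pi$ is stable under $K_1$.

\begin{lemma}[Coupling forms and representations]\label{lem:coupling}
The measure
\[
d\mathbb Q_{n,r}(\lambda,\pi)
=\vol(K_{n-r})\dim\pi^{K_{n-r},\chi_\lambda}\,d\nu(\lambda)\,d\mu_G(\pi)
\]
on $\Lambda\times\Gtemp$ has marginals $\nu$ and $\Pl_{K_n}$. It is carried
by the pairs for which $\pi$ contains the cell $\lambda+\pp^r\Lambda$.
\end{lemma}

\begin{proof}
The first marginal is given by \ref{R:plancherel}. For the second, decompose
$\pi^{K_n}$ under the abelian group $K_{n-r}/K_n$, and note that each cell
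has measure $q^{-rD}=\vol(K_n)/\vol(K_{n-r})$. The last assertion is clear.
\end{proof}

\begin{lemma}[Cells of a representation with a nonzero Jacquet module]
\label{lem:vanishing}
There is a constant $C$ such that the following holds for $n\ge2r+C$. If
$\pi$ is irreducible and $r_P(\pi)\ne0$, then every cell
$\lambda+\pp^r\Lambda$ contained in $\pi$ meets $\gd_P$.
\end{lemma}

\begin{proof}
Take $0\ne v\in\pi^{K_{n-r},\chi_\lambda}$. The translates of $v$ span $\pi$,
so one of them has nonzero image in $r_P(\pi)$. Replacing $P$ by a conjugate,
we may assume that $v$ itself has nonzero image. Then $\chi_\lambda$ is
trivial on $K_{n-r}\cap U_P$. Moving $P$, $v$ and $\lambda$ by an element of
$K_1$, we may also assume that $P$ belongs to a fixed finite set. Let $C$
bound the constants $c(U_P)$ on this set. By \eqref{eq:subgroup}, $\psi$ is
trivial on $\varpi^{-n}\lambda(\pp^{n-r}\Lat_P)$. Thus
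$\lambda|_{\uu_P}\in\pp^r\Lat_P^\vee$, which means that
$\lambda\in\Lambda_P+\pp^r\Lambda$.
\end{proof}

\section{The Plancherel limit}\label{sec:statement}

The \emph{incidence map} $G\times^P\uu_P^\perp\to\gd$ is given by
$[g,\zeta]\mapsto g\zeta$. Its differential at $[1,\zeta]$ has image
$\uu_P^\perp+\ad^*(\g)\zeta$, and $\ad^*(Y)\zeta$ restricts to $Q_\zeta Y$ on
$\uu_P$. So the incidence map is everywhere critical precisely when
$\Delta_P=0$. Following \cite[Definition~2.4]{LS26}, we call $\bG$
\emph{peculiar} if this happens for some maximal proper $P$.

If $\bG$ is peculiar, put $\tau=\tau_0=1$. Otherwise put
\[
\tau=\min_{P\text{ maximal proper}}\Bigl(1+\frac1{d_P}\Bigr),\qquad
\tau_0=\min_{P\text{ proper}}\Bigl(1+\frac1{d_P}\Bigr),
\]
an empty minimum being read as $2$. Write
$\widehat G_{\mathrm{sc}}\subset\widehat G_{\mathrm{ds}}$ for the sets of
supercuspidal and of discrete series representations in $\Gtemp$.

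\begin{theorem}[Limiting masses, with refined exponents]\label{thm:main}
Let $\ast\in\{\mathrm{sc},\mathrm{ds}\}$ and $[M]\in\Lcl$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{main:levi}
Under $\Pl_{K_n}$, the events $\{\mathfrak l_\ast=[M]\}$ and
$\{\lsc=\lds=[M]\}$ have probability
\[
\nu(\Lambda\cap\Estr_{[M]})+O(q^{-\tau_0n/4}),
\]
and the event $\{\lsc\ne\lds\}$ has probability $O(q^{-\tau_0n/4})$.
\item\label{main:top}
We have $\Pl_{K_n}(\widehat G_\ast)=\elld+O(q^{-\tau n/4})$.
\item\label{main:pos}
We have $\elld>0$.
\end{enumerate}
\end{theorem}

If the center of $G$ is compact, a discrete series representation $\pi$ is an
atom of $\mu_G$, and its formal degree is the Haar measure
$d_\pi=\mu_G(\{\pi\})\,dg$. The left-hand side of \ref{main:top} is then
$\sum_{\pi\in\widehat G_\ast}d_\pi(K_n)\dim\pi^{K_n}$.

Since $\tau\ge\tau_0\ge1$, the theorem contains Theorem~\ref{thm:A}. Parts
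\ref{main:levi} and \ref{main:top} are proved in \S\ref{sec:proof}, and part
\ref{main:pos} in \S\ref{sec:positivity}.

\section{Parabolic incidence}\label{sec:incidence}

\subsection{The exceptional sets}

For a proper parabolic subgroup $P$ and $h\ge1$ define
\[
S_h(P)=\{\zeta\in\Lambda_P:\abs{\Delta_P(\zeta)}\le q^{-h}\},\qquad
\Bad_h(P)=\bigcup_{P'}\bigl(S_h(P')+\pp^{2h}\Lambda\bigr),
\]
where $P'$ runs over the conjugates of $P$. Note that
$S_h(gPg^{-1})=gS_h(P)$ for $g\in K_1$.

\begin{proposition}[Exceptional sets]\label{prop:exceptional}
Let $P$ be proper and $h\ge1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{exc:newton}
If $\lambda\in\Lambda\setminus\Bad_h(P)$ and $\lambda+\pp^{2h}\Lambda$ meets
$\gd_P$, then $\lambda\in\gd_P$.
\item\label{exc:measure}
We have $\nu(\Bad_h(P))\ll q^{-h}$. If $\Delta_P\ne0$, then
$\nu(\Bad_h(P))\ll q^{-(1+1/d_P)h}$.
\end{enumerate}
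\end{proposition}

\begin{proof}
Let $\zeta\in\Lambda_P$, $\lambda\in\zeta+\pp^h\Lambda$ and $g\in K_a$, where
$a\ge h$. By \eqref{eq:Ad},
\begin{equation}\label{eq:linear}
g\lambda\in\zeta+\pp^h\Lambda,\qquad
(g\lambda)|_{\uu_P}\equiv\lambda|_{\uu_P}+Q_\zeta\kappa(g)
\pmod{\pp^{a+h}\Lat_P^\vee}.
\end{equation}
Both parts follow from this congruence.

\ref{exc:newton} After replacing $P$ by a conjugate, we have
$\lambda\in\zeta+\pp^{2h}\Lambda$ with $\zeta\in\Lambda_P\setminus S_h(P)$.
Then $Q_\zeta\Lat\supset\pp^{h-1}\Lat_P^\vee$ by \eqref{eq:cramer}. Suppose
that $\lambda'\in\zeta+\pp^h\Lambda$ satisfies
$\lambda'|_{\uu_P}\in\pp^i\Lat_P^\vee$ for some $i\ge2h$. Choose
$g\in K_{i-h+1}$ with $Q_\zeta\kappa(g)=-\lambda'|_{\uu_P}$. By
\eqref{eq:linear}, $g\lambda'$ satisfies the same conditions with $i+1$ in
place of $i$. Starting from $\lambda$, we find points of the compact set
$K_1\lambda$ whose restrictions to $\uu_P$ tend to zero. Hence $K_1\lambda$
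meets $\uu_P^\perp$.

\ref{exc:measure} Put $d=d_P$, and let $\sigma_h(P)\le1$ be the measure of
$S_h(P)$ for the probability Haar measure on $\Lambda_P$. Then $S_h(P)$ is a
union of $\sigma_h(P)q^{h(D-d)}$ cosets $\zeta+\pp^h\Lambda_P$. Fix one of
them and put $I=Q_\zeta\Lat+\pp^h\Lat_P^\vee$. By \eqref{eq:linear},
\[
K_h(\zeta+\pp^h\Lambda_P)+\pp^{2h}\Lambda
\subset\{\lambda\in\zeta+\pp^h\Lambda:\lambda|_{\uu_P}\in\pp^hI\},
\]
and the right-hand side has measure $q^{-hD}/[\Lat_P^\vee:I]$. Let
$e_1,\dots,e_d\in[0,\infty]$ be the valuations of the elementary divisors of
$Q_\zeta$. Their sum is at least $h$, so
$[\Lat_P^\vee:I]=q^{\sum_i\min(e_i,h)}\ge q^h$. Summing over the cosets, and
then over the $K_h$-classes of conjugates $P'$ of $P$, we obtain from
\eqref{eq:orbits}
\[
\nu(\Bad_h(P))\ll q^{hd}\,q^{h(D-d)}\,q^{-hD-h}\max_{P'}\sigma_h(P')
=q^{-h}\max_{P'}\sigma_h(P').
\]
This proves the first bound.

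Since $\sigma_h(P')$ depends only on the $K_1$-class of $P'$, it remains to
show that $\sigma_h(P)\ll q^{-h/d}$ for a fixed $P$ with $\Delta_P\ne0$.
Choose $\zeta_0\in\Lambda_P$ with $\Delta_P(\zeta_0)\ne0$. For each
$\zeta\in\Lambda_P$ we can factor
\[
\Delta_P(\zeta+x\zeta_0)=\Delta_P(\zeta_0)\prod_{i=1}^d(x-x_i),
\qquad x_i\in\bar F.
\]
If $x\in\OO$ and $\zeta+x\zeta_0\in S_h(P)$, then $\abs{x-x_i}\ll q^{-h/d}$
for some $i$. Such $x$ form a set of measure $O(q^{-h/d})$, uniformly in
$\zeta$. Now integrate over $\zeta$.
\end{proof}

\subsection{Nonvanishing of the determinant}

The definition of $\Delta_P$, up to a nonzero scalar, makes sense for every
parabolic subgroup $\bP$ of $\bG_{\bar F}$, and \eqref{eq:invariance} still
holds. The condition $\Delta_P\ne0$ is unaffected by conjugation and by
extension of scalars. Given a maximal torus $\bT$, choose root vectors
$X_\alpha$ over $\bar F$ and put $H_\alpha=[X_\alpha,X_{-\alpha}]\in\Lie\bT$.

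\begin{lemma}[Root criterion]\label{lem:det}
Let $\bT\subset\bB\subset\bP$ be a maximal torus, a Borel subgroup and a
parabolic subgroup of $\bG_{\bar F}$, and let $\Phi_P$ be the set of roots of
$\bT$ in $\uu_P$. Up to a nonzero constant,
\begin{equation}\label{eq:product}
\Delta_P(\zeta)=\prod_{\alpha\in\Phi_P}\zeta(H_\alpha)
\qquad(\zeta\in\uu_B^\perp).
\end{equation}
Moreover, $\Delta_P\ne0$ if and only if $H_\alpha\ne0$ for all
$\alpha\in\Phi_P$.
\end{lemma}

\begin{proof}
If $\alpha,\beta\in\Phi_P$ are distinct and the height of $\alpha$ is at
least that of $\beta$, then $[X_\alpha,X_{-\beta}]\in\uu_B$. So the matrix
$(\zeta([X_\alpha,X_{-\beta}]))$ is triangular, which gives
\eqref{eq:product}. In view of \eqref{eq:invariance}, the second assertion
follows once we know that the morphism
\[
\bP\times^{\bB}\uu_B^\perp\longrightarrow\uu_P^\perp,\qquad
[p,\zeta]\longmapsto p\zeta,
\]
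is dominant. Both varieties are irreducible of dimension $D-d_P$, so it is
enough to exhibit a fiber consisting of one point.

Let $\Omega$ be the set of forms which vanish on $\Lie\bB$ and are nonzero at
$X_{-\alpha}$ for every simple root $\alpha$. It is nonempty, and it is
$\bB$-stable because each $\Lie\bB+\bar FX_{-\alpha}$ is. Suppose that
$\zeta\in\Omega$ kills $\Ad(p)\uu_B$, and write $p\in b\dot w\bB$ by the
Bruhat decomposition. Then $b^{-1}\zeta\in\Omega$ kills $\Ad(\dot w)\uu_B$.
If $w\ne1$, this space contains $X_{-\alpha}$ for some simple $\alpha$, which
is impossible. Thus $p\in\bB$, and the fiber over $\zeta$ is a point.
\end{proof}

\begin{corollary}[From maximal to arbitrary parabolic subgroups]\label{cor:det}
If $\bG$ is not peculiar, then $\Delta_P\ne0$ for every proper parabolic
subgroup $P$ of $G$.
\end{corollary}

\begin{proof}
Each root in $\Phi_P$ lies in $\Phi_{P'}$ for some maximal proper parabolic
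subgroup $P'$ of $G$ containing $P$. Apply Lemma~\ref{lem:det} first to $P'$
and then to $P$.
\end{proof}

\section{Regular cells and the trace identity}\label{sec:regular}

This section supplies the converse of Lemma~\ref{lem:vanishing}, and takes
the place of \cite[\S5 and Appendix~B]{LS26}.

\begin{theorem}[Regular cells give unitary exponents]\label{thm:regular}
For a suitable constant $C$, the following holds. Let $P$ be a proper
parabolic subgroup, let $h\ge1$, and let $\zeta\in\Lambda_P$ satisfy
$\abs{\Delta_P(\zeta)}\ge q^{-h}$. Assume that
\[
2h+C\le r\le n/2.
\]
If $\pi\in\Gtemp$ contains the cell $\zeta+\pp^r\Lambda$, then
$r_P^{\mathrm w}(\pi)\ne0$.
\end{theorem}

\subsection{Choice of the lattice}\label{sec:lattice}

The statement is invariant under conjugating $(P,\zeta)$ by $K_1$, so it
suffices to prove it for a fixed $P=MU$. We may then replace $\Lat$ by any
standard sublattice, keeping the chart $\kappa$. Indeed, this enlarges
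$\Lambda$, shrinks $K_{n-r}$, and leaves the formula \eqref{eq:chi}
unchanged. It multiplies $\Delta_P$ by a constant, which is absorbed by
increasing $h$ and $C$ by bounded amounts.

Choose a cocharacter $\eta$ over $F$ with centralizer $M$ such that $\uu_P$
is the sum of its positive weight spaces in $\g$. The remaining weight spaces
make up the Lie algebra of the opposite parabolic subgroup $P^-$. Let
$w\ge1$ be the largest absolute value of a weight, and put
\[
t=\eta(\varpi)\in A_M,\qquad \delta=\delta_P(t),\qquad
U_i=K_i\cap U,\qquad P_i^-=K_i\cap P^-.
\]
We take $\Lat$ to be the direct sum of its intersections with the weight
spaces. Then $\Lat=\Lat_P\oplus\Lat^-$, where $\Lat^-=\Lat\cap\Lie P^-$, and
\begin{equation}\label{eq:weights}
\Ad(t)\Lat_P\subset\Lat_P,\qquad \Ad(t^{-1})\Lat^-\subset\Lat^-,\qquad
\Ad(t^{\pm1})\Lat\subset\pp^{-w}\Lat.
\end{equation}
By rescaling we arrange that $\Lat$ is standard and contained in the original
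lattice, that \eqref{eq:subgroup} holds with $c=0$ for $H=U$ and $H=P^-$, and
that
\begin{equation}\label{eq:tconj}
\kappa(t^{\pm1}gt^{\mp1})\equiv\Ad(t^{\pm1})\kappa(g)\pmod{\pp^{2i}\Lat}
\qquad(g\in K_i,\ i\ge1).
\end{equation}
For this lattice we shall prove the theorem with $C=2w$.

Combining \eqref{eq:subgroup}, \eqref{eq:weights} and \eqref{eq:tconj}, we get
\begin{equation}\label{eq:contract}
tU_it^{-1}\subset U_i,\qquad t^{-1}P_i^-t\subset P_i^-,\qquad
t^{-1}U_{i+w}t\subset U_i\qquad(i\ge w).
\end{equation}
Moreover, $K_i=U_iK_{2i}P_i^-$ by \eqref{eq:subgroup} and \eqref{eq:law}.
Iterating this and using the compactness of $U_iP_i^-$ gives the Iwahori
factorization
\begin{equation}\label{eq:iwahori}
K_i=U_iP_i^-\qquad(i\ge1).
\end{equation}

\subsection{The trace identity}\label{sec:trace}

Let $h$, $\zeta$, $r$ and $n$ be as in Theorem~\ref{thm:regular}, with
$C=2w$. Put
\[
s=h+w,\qquad m=n-s,\qquad a=n-2s,\qquad b=a+w.
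\]
From $2s\le r\le n/2$ we get
\begin{equation}\label{eq:levels}
w\le s\le n/2\le n-r\le a<b\le m.
\end{equation}
Let $N_j=t^{-j}U_bt^j$ for $j\ge0$. These groups increase by
\eqref{eq:contract}, and they exhaust $U$ since $t$ contracts $U$. We have
$[N_1:N_0]=\delta^{-1}$ and $N_1\subset U_a$.

\begin{proposition}[Trace identity]\label{prop:trace}
Let $(\pi,V)$ be an admissible representation of $G$, and put
$E=\Avg_{K_m}^{\chi_\zeta}$. Then
\begin{equation}\label{eq:trace}
\tr(\Avg_{N_j}E)=\delta^j\tr(\Avg_{N_0}E)\qquad(j\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Put $\zeta_j=t^j\zeta$ and $\chi_j=\chi_{\zeta_j}$. By \eqref{eq:weights} and
\eqref{eq:invariance},
\begin{equation}\label{eq:zetaj}
\zeta_j\in\Lambda_P,\qquad\abs{\Delta_P(\zeta_j)}\ge q^{-h}\qquad(j\ge0).
\end{equation}
As $2a\ge n$, the character $\chi_j$ is trivial on $U_a$ by
\eqref{eq:subgroup}. Define
\[
R_j=\pi(t^j)\,\Avg_{P_m^-}^{\chi_0}\,\pi(t^{-j}),\qquad
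T_j=\Avg_{U_m}R_j.
\]
In particular $T_0=E$, by \eqref{eq:iwahori}.

\smallskip\noindent\emph{Symmetries of $T_j$.}
For $p\in P_m^-$ we have $t^{-1}pt\in P_m^-$, and \eqref{eq:tconj} gives
$\chi_j(t^{-1}pt)=\chi_{j+1}(p)$ because $2m\ge n$. Hence
\[
\pi(p)R_j=\chi_0(t^{-j}pt^j)R_j=\chi_j(p)R_j\qquad(p\in P_m^-).
\]
Together with \eqref{eq:iwahori}, this shows that
\begin{equation}\label{eq:Tj}
T_j=\Avg_{U_m}\Avg_{P_m^-}^{\chi_j}R_j=\Avg_{K_m}^{\chi_j}R_j.
\end{equation}
So $T_j$ has finite rank, and $\pi(z)T_j=\chi_j(z)T_j$ for $z\in K_m$.

Since $[K_s,K_m]\subset K_n$, conjugation by $P_s^-$ preserves $K_m$, $P_m^-$
and the characters $\chi_j$ on them. Thus $\pi(P_s^-)$ commutes with
$\Avg_{K_m}^{\chi_j}$ and with $R_0$. It also commutes with $R_j$, because
$t^{-j}P_s^-t^j\subset P_s^-$. By \eqref{eq:Tj}, it commutes with $T_j$.

Now let $x\in U_a$ and $y\in P_s^-$. The commutator $z=x^{-1}y^{-1}xy$ lies
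in $K_{a+s}=K_m$, and the two properties of $T_j$ give
\begin{equation}\label{eq:key}
\tr\bigl(\pi(x)T_j\bigr)=\tr\bigl(\pi(y^{-1}xy)T_j\bigr)
=\tr\bigl(\pi(x)\pi(z)T_j\bigr)=\chi_j(z)\tr\bigl(\pi(x)T_j\bigr).
\end{equation}

\smallskip\noindent\emph{Vanishing off $U_b$.}
Suppose that $x\in U_a\setminus U_b$. By \eqref{eq:subgroup} there is an
$X\in\pp^a\Lat_P$ congruent to $\kappa(x)$ modulo $\pp^{2a}\Lat$, and
$X\notin\pp^b\Lat_P$ because $b\le2a$. By \eqref{eq:cramer} and
\eqref{eq:zetaj}, we have
$Q_{\zeta_j}\Lat^-=Q_{\zeta_j}\Lat\supset\pp^h\Lat_P^\vee$. It follows that
\[
\zeta_j([X,\pp^s\Lat^-])\supset\pp^{s+h+b-1}=\pp^{n-1}.
\]
We can therefore choose $Y\in\pp^s\Lat^-$ with
$\psi(\varpi^{-n}\zeta_j([X,Y]))\ne1$. By \eqref{eq:subgroup} again, there is
a $y\in P_s^-$ with $\kappa(y)\equiv Y$ modulo $\pp^{2s}\Lat$. Since
$2a+s\ge a+2s=n$, the congruence \eqref{eq:comm} gives
$\kappa(z)\equiv[X,Y]$ modulo $\pp^n\Lat$. Hence $\chi_j(z)\ne1$, and
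\eqref{eq:key} forces
\begin{equation}\label{eq:vanish}
\tr\bigl(\pi(x)T_j\bigr)=0\qquad(x\in U_a\setminus U_b).
\end{equation}

\smallskip\noindent\emph{Averaging.}
Average $\tr(\pi(x)T_j)$ over $x\in N_1\subset U_a$. By \eqref{eq:vanish},
only the subgroup $N_0=U_b$ contributes, so
\[
\tr(\Avg_{N_1}T_j)=\delta\tr(\Avg_{N_0}T_j).
\]
On the other hand, every $N_i$ contains $U_m$, whence
\[
\Avg_{N_i}T_j=\Avg_{N_i}R_j=\pi(t^j)\,\Avg_{N_{i+j}}R_0\,\pi(t^{-j})
=\pi(t^j)\,\Avg_{N_{i+j}}E\,\pi(t^{-j}).
\]
Taking $i=0,1$ we conclude that
$\tr(\Avg_{N_{j+1}}E)=\delta\tr(\Avg_{N_j}E)$.
\end{proof}

\subsection{The unitary exponent}\label{sec:exponent}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $V$ be the space of $\pi$, with an invariant inner product. All the
projections $\Avg_J^\chi$ are then orthogonal. Consider the operator
\[
A=\delta^{-1/2}\Avg_{U_b}\pi(t).
\]
If $v\in V^{K_n}$, then $\pi(t)v$ is fixed by $P_n^-$, so that
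$Av=\delta^{-1/2}\Avg_{U_b}\Avg_{K_n}\pi(t)v$ by \eqref{eq:iwahori}. As $U_b$
normalizes $K_n$, we see that $A$ preserves the finite-dimensional space
$V^{K_n}$. The inclusion $tU_bt^{-1}\subset U_b$ gives
\begin{equation}\label{eq:powers}
A^j=\delta^{-j/2}\Avg_{U_b}\pi(t^j)=\delta^{-j/2}\pi(t^j)\Avg_{N_j}
\qquad(j\ge1).
\end{equation}

Let $(v_i)$ be an orthonormal basis of $EV\subset V^{K_n}$. By
\eqref{eq:powers} and Proposition~\ref{prop:trace},
\[
\sum_i\norm{A^jv_i}^2=\delta^{-j}\tr(\Avg_{N_j}E)=\tr(\Avg_{N_0}E)
=\sum_i\norm{\Avg_{U_b}v_i}^2\qquad(j\ge1).
\]
The last sum is positive. Indeed, by \eqref{eq:levels} a nonzero vector of
$\pi^{K_{n-r},\chi_\zeta}$ lies in $EV$ and is fixed by $U_b$. Thus $A^j$
does not tend to zero on $V^{K_n}$, and so $A$ has an eigenvector $v$ whose
eigenvalue $\theta$ satisfies $\abs\theta\ge1$.

By \eqref{eq:powers}, $\Avg_{N_j}v\ne0$ for all $j\ge1$. The kernel of
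$V\to V_U$ is the union of the kernels of the $\Avg_{N_j}$, so the image
$\bar v$ of $v$ in $r_P(\pi)$ is nonzero. Averaging over $U_b$ does not
change the image of a vector in $V_U$. Hence $t$ acts on $\bar v$ by
$\theta$, and there is an exponent $\xi$ along $P$ with $\abs{\xi(t)}\ge1$.
Every root $\alpha$ of $A_M$ in $\uu_P$ has $\abs{\alpha(t)}<1$. So all the
$c_\alpha$ in \ref{R:casselman} are zero, and $\xi$ is unitary.
\end{proof}

\section{Cellwise comparison and proof of the estimates}\label{sec:proof}

Fix an integer $C\ge1$ for which Lemma~\ref{lem:vanishing} and
Theorem~\ref{thm:regular} both hold. For large $n$ put
\[
r=\lfloor n/2\rfloor-C,\qquad h=\lfloor(r-C)/2\rfloor=n/4+O(1).
\]

\begin{proposition}[Cellwise comparison]\label{prop:compare}
Suppose that $\pi\in\Gtemp$ contains the cell $\lambda+\pp^r\Lambda$. If $P$
is proper and $\lambda\notin\Bad_h(P)$, then
\begin{equation}\label{eq:compare}
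r_P(\pi)\ne0\iff\lambda\in\gd_P\iff r_P^{\mathrm w}(\pi)\ne0.
\end{equation}
\end{proposition}

\begin{proof}
If $r_P(\pi)\ne0$, then the cell meets $\gd_P$ by Lemma~\ref{lem:vanishing}.
As $r\ge2h$, Proposition~\ref{prop:exceptional}\ref{exc:newton} gives
$\lambda\in\gd_P$. If $\lambda\in\gd_P$, then
$\lambda\in\Lambda_{P'}\setminus S_h(P')$ for some conjugate $P'$ of $P$, and
Theorem~\ref{thm:regular} gives $r_{P'}^{\mathrm w}(\pi)\ne0$. Finally,
$r_P^{\mathrm w}(\pi)\subset r_P(\pi)$.
\end{proof}

\begin{proof}[Proof of parts \ref{main:levi} and \ref{main:top} of
Theorem~\ref{thm:main}]
Let $\Bad$ be the union of the sets $\Bad_h(P)$ over the finitely many
conjugacy classes of proper parabolic subgroups, and let $\Bad^{\max}$ be the
union over the maximal ones. By
Proposition~\ref{prop:exceptional}\ref{exc:measure} and
Corollary~\ref{cor:det},
\[
\nu(\Bad)\ll q^{-\tau_0n/4},\qquad\nu(\Bad^{\max})\ll q^{-\tau n/4}.
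\]
Draw $(\lambda,\pi)$ from the measure $\mathbb Q_{n,r}$ of
Lemma~\ref{lem:coupling}. Almost surely, $\pi$ contains the cell
$\lambda+\pp^r\Lambda$.

Suppose that $\lambda\notin\Bad$. Then \eqref{eq:compare} holds for every
$P$, the case $P=G$ being trivial. By \ref{R:support} and the first
equivalence, $\lsc(\pi)$ belongs to the set \eqref{eq:classes}. By
\ref{R:weak} and the second equivalence, every $[M]$ in that set satisfies
\[
\lsc(\pi)\preceq\lds(\pi)\preceq[M].
\]
Therefore $\lsc(\pi)=\lds(\pi)$, and this class is the least element of
\eqref{eq:classes}. Since $\lambda$ has law $\nu$ and $\pi$ has law
$\Pl_{K_n}$, part \ref{main:levi} holds with errors at most $\nu(\Bad)$.

Suppose instead that $\lambda\notin\Bad^{\max}$. If $\lambda$ is elliptic,
then $r_P(\pi)=0$ for all maximal proper $P$, so $\pi$ is supercuspidal. If
$\lambda$ is not elliptic, then it kills $\uu_P$ for a proper $P$, which we
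may enlarge to a maximal one. Then $r_P^{\mathrm w}(\pi)\ne0$, and
$\pi\notin\widehat G_{\mathrm{ds}}$ by \ref{R:weak}. So part \ref{main:top}
holds with error at most $\nu(\Bad^{\max})$.
\end{proof}

\section{Positivity of the elliptic density}\label{sec:positivity}

The group $\bG$ has an \emph{elliptic} maximal $F$-torus, that is, one which
lies in no proper parabolic $F$-subgroup. See \cite[Theorem~6.21]{PR94} for
characteristic zero and \cite[\S2.4]{DeB06} for arbitrary $F$.

\begin{proof}[Proof of part \ref{main:pos} of Theorem~\ref{thm:main}]
Let $\bT$ be such a torus. The $\bT$-invariant forms are those which kill all
root spaces over $\bar F$, and restriction identifies them with the linear
forms on $\Lie\bT$. As $F$ is infinite, there is a $\bT$-invariant
$\lambda\in\gd$ such that $\lambda(H_\alpha)\ne0$ for every root $\alpha$
with $H_\alpha\ne0$. After scaling, $\lambda\in\Lambda$.

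We claim that $\lambda$ does not kill $\uu_P$ for any proper $P$ with
$\Delta_P\ne0$. Suppose that it does. Over $\bar F$, the conjugates $\bP'$ of
$\bP$ with $\lambda|_{\uu_{P'}}=0$ form a closed $\bT$-stable subvariety of
$\bG/\bP$. Let $Z$ be its connected component through $\bP$. By Borel's fixed
point theorem, $\bT$ normalizes some $\bP'\in Z$, and then $\bT\subset\bP'$.
Since $\Delta_{P'}\ne0$, Lemma~\ref{lem:det} shows that $H_\alpha\ne0$ for
all $\alpha\in\Phi_{P'}$. So $\Delta_{P'}(\lambda)\ne0$ by
\eqref{eq:product}. The tangent space of $Z$ at $\bP'$ lies in the kernel of
$Q_\lambda$ on $\Lie\bG/\Lie\bP'$, and is therefore zero. Hence
$Z=\{\bP'\}$, so that $\bT\subset\bP'=\bP$. This contradicts the choice of
$\bT$.

The sets $\gd_P$ are closed and finite in number. By the claim, $\lambda$ has
an open neighborhood $W$ in $\Lambda$ which misses $\gd_P$ for every proper
$P$ with $\Delta_P\ne0$. If $\Delta_P=0$, then
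$\Lambda\cap\gd_P\subset\Bad_h(P)$ for all $h$, so this set is null by
Proposition~\ref{prop:exceptional}\ref{exc:measure}. Thus almost every
element of $W$ is elliptic, and $\elld\ge\nu(W)>0$.
\end{proof}

\end{document}
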